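\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\sru}{\sqrt[6]{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{Recognizing Sixth-Root-of-Unity Matrices\\ in Randomized Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Monte Carlo algorithm that decides in $\tO(n^4)$ time whether all nonzero subdeterminants of a matrix are sixth roots of unity, where $n$ is the number of rows plus the number of columns. This is the complex analogue of testing total unimodularity. As far as we know, it had no polynomial time algorithm before.

Within the same bound we decide whether a matroid represented over $\GF(4)$ is ternary, and whether it has a $U_{2,5}$-minor. Up to the use of randomness, the latter settles a case of the Minor-Recognition Conjecture.

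The main step is a closed formula, in characteristic two, for the generating polynomial of the subdeterminants whose norm is $3$ modulo $4$. The formula also counts the bases of a quaternary matroid modulo four.
\end{abstract}

\section{Introduction}
A complex matrix is a \emph{$\sru$-matrix} if the determinant of each square submatrix is zero or a sixth root of unity. The real $\sru$-matrices are the totally unimodular ones. Whittle~\cite{W97} proved that $\sru$-matrices represent exactly the matroids that are representable over both $\GF(3)$ and $\GF(4)$. They satisfy a matrix--tree theorem, and their matroids have the half-plane property~\cite{COSW04}.

Total unimodularity has been testable in polynomial time since Seymour's decomposition theorem of 1980~\cite{S80}. No comparable decomposition is known for $\sru$-matrices, and to our knowledge their recognition has remained open. We solve it with a randomized algorithm. The \emph{size} of a matrix is its number of rows plus its number of columns, and $\tO$ hides polylogarithmic factors.

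\begin{thm}\label{thm:matrix}
There is a Monte Carlo algorithm that, given a matrix of size $n$ whose nonzero entries are sixth roots of unity, decides in $\tO(n^4)$ time whether it is a $\sru$-matrix. It accepts every $\sru$-matrix, and accepts any other input with probability at most $2^{-n}$.
\end{thm}

The matroid version can be solved starting from either field.

\begin{thm}\label{thm:matroid}
Let $M$ be a matroid given by a matrix of size $n$.
\begin{enumerate}
\item[I] If the matrix is over $\GF(4)$, one can decide in $\tO(n^4)$ time whether $M$ is ternary, with no false negatives and error probability at most $2^{-n}$.
\item[II] If the matrix is over $\GF(3)$, one can decide in polynomial time whether $M$ is quaternary, with error probability at most $2^{-n}$.
\end{enumerate}
\end{thm}

The algorithm works by detecting an excluded minor without searching for it.

\begin{thm}\label{thm:minor}
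Given a matrix of size $n$ over $\GF(4)$, one can decide in $\tO(n^4)$ time whether its matroid has a $U_{2,5}$-minor, with no false positives and error probability at most $2^{-n}$.
\end{thm}

We also obtain a counting result. Exact counting of bases is \#P-complete over every fixed field~\cite[Appendix~A]{KN23}, while the Cauchy--Binet formula gives the parity over $\GF(4)$.

\begin{thm}\label{thm:count}
Given a matrix of size $n$ over $\GF(4)$, the number of bases of its matroid can be computed modulo $4$ deterministically in $\tO(n^4)$ time.
\end{thm}

\subsection{Previous Work}
Seymour~\cite{S80} showed that regular matroids are built from graphic matroids, cographic matroids and one sporadic matroid by $1$-, $2$- and $3$-sums. Truemper~\cite{T90} turned this into an $O(n^3)$ time test for total unimodularity. This route meets an obstacle already for the near-regular matroids, a subclass of the $\sru$-matroids. Mayhew, Whittle and van Zwam~\cite{MWZ11} constructed internally $4$-connected near-regular matroids that have an arbitrary graphic and an arbitrary cographic matroid as minors. Hence $3$-sums cannot separate the two kinds of building block. Clark, Grace, Oxley and van Zwam~\cite{CGOZ19} described the large, highly connected $\sru$-matroids, subject to structure results announced by Geelen, Gerards and Whittle.

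A second route goes through excluded minors, which are known for the class~\cite{GGK00}. The Minor-Recognition Conjecture~\cite{GGW06} asserts that any fixed minor can be detected in polynomial time in matroids represented over a fixed finite field. It would imply polynomial time recognition. Geelen, Gerards and Whittle have announced a structure theory aimed at this conjecture, but we know of no published proof. Hlin\v en\'y~\cite{H06} proved it for inputs of bounded branch-width.

On the algebraic side, Valiant~\cite{V79} computed permanents modulo powers of two. Bj\"orklund~\cite{B10} detected Hamiltonian cycles by pairing terms through the reversal of a cycle, so that they cancel in characteristic two, and evaluating what remains at a random point. Bj\"orklund, Husfeldt and Kaski~\cite{BHK22} found shortest even directed cycles by computing modulo four. Chen, Cui, Li, Miao and Wang~\cite{CCLMW26} sped up their algorithm by expressing the sum over odd permutations through the inverse matrix. We use a pairing by cycles as in~\cite{B10}, and the expression from~\cite{CCLMW26}, in Lemma~\ref{lem:det}.

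\subsection{Our Approach}
A subdeterminant whose norm is $3$ modulo $4$ is certainly not a root of unity. We call it \emph{defective}. A theorem of Semple and Whittle~\cite{SW96} lets us reduce recognition to total unimodularity and the detection of defective subdeterminants.

For the detection we give each defective subdeterminant its own monomial, and evaluate the sum of these monomials at a random point. The difficulty is that the sum is cubic in the subdeterminants, whereas the Cauchy--Binet formula computes only bilinear expressions.

We overcome this in two steps. First, the defect of one determinant is a quadratic expression in the entries of the inverse matrix modulo two. Second, each term of this expression can be summed over all bases at once. Most terms are $1\times1$ or $2\times2$ minors of the inverse, for which this is classical. The remaining terms are products of two entries in the same row. We handle these using the fact that conjugation in $\GF(4)$ is squaring, which makes a certain symmetric bilinear map alternating.

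We do not know how to remove the randomness from the first three theorems. The method also does not appear to extend to dyadic matrices, which have no suitable reduction to characteristic two.

\subsection{Organization}
Section~\ref{sec:prel} defines the polynomial and shows how to evaluate it. Section~\ref{sec:red} reduces recognition to this evaluation, and proves Theorems~\ref{thm:matrix}, \ref{thm:matroid}(I) and~\ref{thm:minor}. Section~\ref{sec:ternary} treats ternary input, and Section~\ref{sec:count} proves Theorem~\ref{thm:count}.

\section{Preliminaries}\label{sec:prel}
Let $\omega$ be a primitive cube root of unity, let $R=\mathbb Z[\omega]$, and let $\mu=\{\pm1,\pm\omega,\pm\omega^2\}$ be the group of units of $R$. The norm of $a\in R$ is $N(a)=a\bar a$. We have $R/2R=\GF(4)$ and $R/(1-\omega)R=\GF(3)$, and the two reductions together map $\mu$ bijectively onto $\GF(4)^*\times\GF(3)^*$. We will often use the table
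\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\zeta & 1 & -\omega,\ -\omega^2 & \omega,\ \omega^2 & -1\\ \hline
N(1-\zeta) & 0 & 1 & 3 & 4
\end{array}
\end{equation}

Call $a\in R$ \emph{defective} if $N(a)\equiv3\pmod4$. Let $A$ be an $r\times n$ matrix over $R$ that has rank $r$ modulo $2$. For a set $B$ of columns, let $A_B$ be the corresponding submatrix and let $x^B=\prod_{k\in B}x_k$, where $x_1,\dots,x_n$ are indeterminates.

\medskip\noindent\textbf{Definition.} The \emph{defect polynomial} of $A$ is
\[
\Psi_A=\sum_{\substack{|B|=r\\ \det A_B\text{ defective}}}x^B\ \in\ \GF(2)[x_1,\dots,x_n].
\]

\subsection{Norms Modulo Four}
Conjugation agrees with squaring modulo $2$. Hence
\[
\delta(a)=(\bar a-a^2)/2
\]
lies in $R$ for every $a\in R$. Write $\operatorname{Tr}a=a+\bar a$.

\begin{lem}\label{lem:norm}
Let $a\in R$.
\begin{enumerate}
\item[I] If $a\in2R$, then $N(a)\equiv0\pmod 4$. Otherwise $N(a)$ is odd, and $N(a)\equiv1\pmod4$ if and only if $a$ is congruent modulo $4$ to an element of $\mu$.
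\item[II] The integer $\operatorname{Tr}(a\delta(a))$ is odd if and only if $a$ is defective.
\end{enumerate}
\end{lem}
\begin{proof}
Both claims are clear for $a\in2R$. Otherwise $a=\zeta(1+2b)$ with $\zeta^3=1$ and $b\in R$, so $N(a)\equiv1+2\operatorname{Tr}b\pmod4$. The trace of $b$ is even exactly when $b\equiv0$ or $1\pmod2$, that is, when $a\equiv\pm\zeta\pmod4$. This proves I. Since $a^3\equiv1+2b\pmod4$, we get $a\delta(a)=(N(a)-a^3)/2\equiv\bar b\pmod2$. This proves II.
\end{proof}

\subsection{Pairing Permutations Along Cycles}
We first express $d\,\delta(d)$, for a single determinant $d$, through the inverse matrix.

\begin{lem}\label{lem:det}
Let $W$ be a square matrix over $R$ with $d=\det W\notin2R$, and let $V$ be the inverse of $W$ modulo $2$. Then, in $\GF(4)$,
\begin{align*}
d\,\delta(d)={}&\sum_{i,k}\delta(W_{ik})\bar V_{ki}
+\sum_{i<j}\sum_kW_{ik}W_{jk}V_{ki}V_{kj}\\
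&+\sum_{i<j}\sum_{l<k}W_{ik}W_{jl}(V_{ki}V_{lj}+V_{kj}V_{li}).
\end{align*}
\end{lem}
\begin{proof}
For a permutation $\sigma$ put $w_\sigma=\prod_kW_{\sigma(k),k}$. Let $C_{ik}$ be the cofactors of $W$, and let $W^{(2)}$ be the entrywise square of $W$. We have $\bar W_{ik}=W_{ik}^2+2\delta(W_{ik})$, and the cofactors of $W^{(2)}$ are $C_{ik}^2$ modulo $2$. Therefore
\[
\bar d\equiv\det W^{(2)}+2\sum_{i,k}\delta(W_{ik})C_{ik}^2\pmod4.
\]
Expanding $\det W^{(2)}-d^2$ and halving gives
\begin{equation}\label{eq:Q}
\delta(d)\equiv\sum_{i,k}\delta(W_{ik})C_{ik}^2+Q\pmod 2,\qquad
Q=\sum_{\sigma\text{ odd}}w_\sigma^2+\sum_{\{\sigma,\tau\}}w_\sigma w_\tau,
\end{equation}
where the last sum is over unordered pairs of distinct permutations.

Let $\operatorname{inv}(\sigma)$ be the number of inversions of $\sigma$, and put
\[
f(\sigma,\tau)=|\{k:\sigma(k)<\tau(k)\}|+\operatorname{inv}(\sigma).
\]
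We claim that
\begin{equation}\label{eq:f}
Q\equiv\sum_{(\sigma,\tau)}f(\sigma,\tau)\,w_\sigma w_\tau\pmod2,
\end{equation}
where the sum is now over all ordered pairs. The pairs with $\sigma=\tau$ give the first sum in $Q$.

View the other pairs as pairs of perfect matchings between columns and rows, and group them by their multiset union. Such a union consists of doubled edges and $c\ge1$ alternating cycles. Its group has $2^c$ ordered pairs, obtained from one of them by exchanging $\sigma$ and $\tau$ on any subset of the cycles. They all have the same product $w_\sigma w_\tau$, and the group contributes $2^{c-1}$ copies of it to $Q$.

Consider the exchange on one cycle that passes through $\ell$ columns. If $\sigma(k)<\tau(k)$ held in $m$ of these columns, it now holds in $\ell-m$. So the first term of $f$ changes by $\ell$ modulo $2$. The permutation $\sigma$ is composed with an $\ell$-cycle, so the second term changes by $\ell-1$ modulo $2$. The exchange thus reverses the parity of $f$. Exactly $2^{c-1}$ pairs of the group have $f$ odd, which proves~\eqref{eq:f}.

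Signs play no role modulo $2$. So $C_{ik}=dV_{ki}$ in $\GF(4)$, and with Jacobi's identity for complementary minors we get
\[
\sum_{\sigma(k)=i}w_\sigma=dW_{ik}V_{ki},\qquad
\sum_{\sigma(k)=i,\ \sigma(l)=j}w_\sigma=dW_{ik}W_{jl}(V_{ki}V_{lj}+V_{kj}V_{li}).
\]
Hence the first term of $f$ contributes $d^2$ times the second sum of the lemma to~\eqref{eq:f}. The inversions contribute $d^2$ times the third sum, as in~\cite{CCLMW26}. Finally, $C_{ik}^2=d^2\bar V_{ki}$. Multiply~\eqref{eq:Q} by $d$ and use $d^3=1$.
\end{proof}

\subsection{Averaging over the Bases}
In this subsection $A$ is reduced modulo $2$, and we work in the field $\GF(4)(x_1,\dots,x_n)$. The bar conjugates coefficients and fixes the indeterminates. Let $\cB$ be the family of column bases of $A$, let $X=\operatorname{diag}(x_1,\dots,x_n)$, and put
\[
L=AX\bar A^{T},\qquad Z=\det L,\qquad G=X\bar A^{T}L^{-1}.
\]
Every nonzero element of $\GF(4)$ has norm one, so the Cauchy--Binet formula gives $Z=\sum_{B\in\cB}x^B\neq0$. For a function $\varphi$ on $\cB$ define the formal average
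\[
\Ex[\varphi]=Z^{-1}\sum_{B\in\cB}x^B\varphi(B).
\]
It is linear, commutes with the bar, and satisfies $\Ex[1]=1$.

For $B\in\cB$ let $K=K(B)$ be the $n\times r$ matrix whose rows in $B$ form $A_B^{-1}$ and whose other rows are zero. Note that $AK=AG=I$. We write $K_i$ and $G_i$ for the $i$th columns.

The next lemma is an algebraic form of the transfer current theorem; see~\cite{BP93,L03}.

\begin{lem}\label{lem:tc}
We have $\Ex[K]=G$, and $\Ex[K_i\wedge K_j]=G_i\wedge G_j$ for $i\neq j$. In coordinates, the latter reads
\[
\Ex[K_{ki}K_{lj}+K_{kj}K_{li}]=G_{ki}G_{lj}+G_{kj}G_{li}.
\]
\end{lem}
\begin{proof}
Let $Y$ be an $r\times n$ matrix of new indeterminates. By Cauchy--Binet,
\[
Z\det(I+YG)=\det\bigl((A+Y)X\bar A^T\bigr)
=\sum_{B\in\cB}x^B\det(A_B+Y_B)\,\overline{\det A_B}
=Z\,\Ex[\det(I+YK)].
\]
Compare the coefficients of $Y_{ik}$ and of $Y_{ik}Y_{jl}$.
\end{proof}

This covers the first and third sums of Lemma~\ref{lem:det}. For the second sum we need the average of the entrywise product of two columns, which we denote by $\circ$.

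\begin{lem}\label{lem:row}
For $i\ne j$ we have $\Ex[K_i\circ K_j]=\bar G\bar A\,(G_i\circ G_j)$.
\end{lem}
\begin{proof}
Put $y=\Ex[K_i\circ K_j]$. We show that $y$ lies in the column space of $XA^T$, and then compute $\bar Ay$.

Let $a_k$ be the $k$th column of $A$ and $e_i$ the $i$th unit vector. For a set $S$ of $r-1$ columns write $[S,w]=\det(A_S\mid w)$. If $B=S\cup\{k\}$ is a basis, Cramer's rule gives $K_{ki}=[S,e_i]/[S,a_k]$. Since $[S,a_k]^3=1$,
\[
K_{ki}K_{kj}=[S,a_k]\,[S,e_i]\,[S,e_j].
\]
The right side is zero whenever $S\cup\{k\}$ is not a basis, including when $k\in S$. Hence
\[
y_k=x_k\,Z^{-1}\sum_{|S|=r-1}x^S\,[S,a_k]\,[S,e_i]\,[S,e_j].
\]
The sum is a linear form in $a_k$ whose coefficients do not depend on $k$. So $y=XA^Tv$ for some vector $v$.

Now consider the bilinear map $\beta(\xi,\eta)=\bar A(\xi\circ\eta)$. The entries of $\bar A$ are the squares of those of $A$, and the characteristic is two. Hence
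\[
\beta(\xi,\xi)=(A\xi)\circ(A\xi).
\]
So $\beta$ is alternating on $\ker A$, and its restriction factors through a linear map on $\bigwedge^2\ker A$.

Take $\xi=K_i-G_i$ and $\eta=K_j-G_j$, which lie in $\ker A$ for every basis. Lemma~\ref{lem:tc} gives $\Ex[\xi]=\Ex[\eta]=0$ and $\Ex[\xi\wedge\eta]=0$. The last equality also holds in $\bigwedge^2\ker A$, as this space embeds in the exterior square of the ambient space. Therefore $\Ex[\beta(\xi,\eta)]=0$, and
\[
\bar Ay=\Ex[\beta(G_i+\xi,\,G_j+\eta)]=\beta(G_i,G_j).
\]
On the other hand $\bar Ay=\bar AXA^Tv=\bar Lv$. Solving for $v$ gives $y=XA^T\bar L^{-1}\bar A(G_i\circ G_j)$, and $XA^T\bar L^{-1}=\bar G$.
\end{proof}

\subsection{Evaluating the Defect Polynomial}
Let $A$ again be a matrix over $R$. Put $T=\bar G\bar A$ and
\begin{align}
\Phi_A={}&\sum_{i,k}\delta(A_{ik})\bar G_{ki}
+\sum_{i<j}\sum_{k,l}A_{ik}A_{jk}T_{kl}G_{li}G_{lj}\notag\\
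&+\sum_{i<j}\sum_{l<k}A_{ik}A_{jl}(G_{ki}G_{lj}+G_{kj}G_{li}).\label{eq:Phi}
\end{align}
Here $\delta(A_{ik})$ is computed in $R$ and then reduced modulo $2$.

\begin{lem}\label{lem:eval}
We have $\Psi_A=Z\,(\Phi_A+\Phi_{\bar A})$. Given $A$ modulo $4$, a field $\mathbb F\supseteq\GF(4)$, and a point of $\mathbb F^n$ at which $Z\ne0$, the value of $\Psi_A$ at that point can be computed with $O(rn^2)$ field operations.
\end{lem}
\begin{proof}
Write $d_B=\det A_B$, and apply Lemma~\ref{lem:det} to $W=A_B$ for each $B\in\cB$. We may replace $V$ by $K$ and let $k,l$ range over all columns, because the rows of $K$ outside $B$ vanish. Averaging with Lemmas~\ref{lem:tc} and~\ref{lem:row} gives
\[
Z\,\Phi_A=\sum_{B\in\cB}x^B\,d_B\,\delta(d_B).
\]
The matrix $\bar A$ has the same bases, and $\delta$ commutes with conjugation. So the coefficient of $x^B$ in $Z(\Phi_A+\Phi_{\bar A})$ is $\operatorname{Tr}(d_B\delta(d_B))$ modulo $2$. A defective $d_B$ is nonzero modulo $2$, and the identity follows from Lemma~\ref{lem:norm}.

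At a given point we compute $G$ from $A$, and $\bar G$ by the same formula from $\bar A$. The only matrices inverted are $L$ and $\bar L=L^T$, which have determinant $Z$. This, and computing $T$, takes $O(rn^2)$ operations. A sum of the form $\sum_{s<t}p_sq_t$ takes linear time with prefix sums. Thus the second sum in~\eqref{eq:Phi} costs $O(r)$ operations for each pair $k,l$, and the third costs $O(n)$ for each pair $i,j$.
\end{proof}

\begin{lem}\label{lem:test}
Let $H$ be a matrix of size $n$ with entries in $\mu\cup\{0\}$. There is an $\tO(n^3)$ time test that reports a defect with probability at least $1/2$ if $H$ has a defective subdeterminant, and never reports one otherwise.
\end{lem}
\begin{proof}
Let $A=[I\ H]$. Up to sign, the maximal minors of $A$ are the subdeterminants of $H$, with the empty one equal to $1$. So $\Psi_A\ne0$ exactly when $H$ has a defective subdeterminant. Choose $\mathbb F\supseteq\GF(4)$ with $4n\le|\mathbb F|<16n$, and a uniformly random point of $\mathbb F^n$. Report a defect if both $Z$ and $\Psi_A$ are nonzero there. If $\Psi_A\neq0$, then $Z\Psi_A$ is a nonzero polynomial of degree at most $2n$. By the Schwartz--Zippel lemma~\cite{Sch80} it vanishes at the point with probability at most $2n/|\mathbb F|\le1/2$.
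\end{proof}

\section{The Reduction}\label{sec:red}
We follow Oxley~\cite{O11} for matroid terminology. Let $D$ be a matrix over a field, with disjoint sets of row and column labels. We write $M(D)$ for the column matroid of $[I\ D]$, whose ground set is the set of all labels. Gaussian elimination brings any represented matroid to this form.

Transposing $D$ dualizes $M(D)$, and scaling rows and columns does not change it. For a set $F$ of labels, the submatrix $D[F]$ represents the minor obtained by contracting the rows and deleting the columns outside $F$. The \emph{support graph} of $D$ is the bipartite graph on the labels with an edge for each nonzero entry. It is connected exactly when $M(D)$ is connected.

Besides Truemper's test~\cite{T90}, we use two published results.
\begin{itemize}
\item[(A)] (Semple and Whittle~\cite{SW96}) A $3$-connected matroid that is representable over some field, and has no $U_{2,5}$-minor and no $U_{3,5}$-minor, is binary or ternary.
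\item[(B)] (Oxley~\cite{O89}) A $3$-connected matroid of rank and corank at least three has a $U_{2,5}$-minor if and only if it has a $U_{3,5}$-minor.
\end{itemize}

\subsection{Lifting from $\GF(4)$}
A \emph{lift} of a matrix over $\GF(4)$ or $\GF(3)$ is a matrix with entries in $\mu\cup\{0\}$ that reduces to it. A nonzero element of $\GF(4)$ has two lifts, which differ in sign.

The two lemmas of this subsection are known in substance. The first is Whittle's theorem~\cite{W97} in the form given by Pendavingh and van Zwam~\cite{PZ10}. The second adapts Camion's signing argument~\cite{C65}. We include proofs of the exact statements we need.

\begin{lem}\label{lem:crt}
Let $D$ over $\GF(4)$ and $D'$ over $\GF(3)$ have the same labels and the same support, and let $H$ be their unique common lift. Then $M(D)=M(D')$ if and only if $H$ is a $\sru$-matrix. In particular, $M(D)$ is ternary if and only if some lift of $D$ is a $\sru$-matrix.
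\end{lem}
\begin{proof}
Call a matrix with entries in $\mu\cup\{0\}$ \emph{consistent} if each subdeterminant vanishes modulo $2$ exactly when it vanishes modulo $1-\omega$. Then $M(D)=M(D')$ says that $H$ is consistent. Every $\sru$-matrix is consistent.

For the converse we show by induction on the order that a consistent square matrix $W$ has its determinant in $\mu\cup\{0\}$. Order one is trivial. For order two, either some entry is zero and the claim is clear, or $\det W$ is a unit times $1-\zeta$ with $\zeta\in\mu$. In~\eqref{eq:table}, the cases of norm $3$ and $4$ vanish in exactly one of the two fields, so they cannot occur.

For larger order we may assume $W\neq0$. Let $W'$ be the Schur complement of a nonzero entry. Every subdeterminant of $W'$ is a unit times a subdeterminant of $W$ of order one larger. By the case of order two, the entries of $W'$ lie in $\mu\cup\{0\}$. So $W'$ is consistent, and $\det W$ is a unit times $\det W'$.

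For the last claim, a ternary $M(D)$ has a representation $D'$ with the same row labels, and $D'$ then has the same support as $D$. Conversely, a lift that is a $\sru$-matrix reduces to such a $D'$.
\end{proof}

\begin{lem}\label{lem:sign}
Let $D$ be a matrix of size $n$ over $\GF(4)$, and suppose that lifts are prescribed for the entries on a spanning forest of its support graph. In $\tO(n^4)$ time one can extend them to a lift $H$ of $D$ with the following properties.
\begin{enumerate}
\item[I] If $M(D)$ is ternary, then $H$ is a $\sru$-matrix, and it is the only lift with the prescribed entries that is one.
\item[II] If the prescribed entries all equal $1$ and $H$ is not real, then $M(D)$ is not binary.
\end{enumerate}
\end{lem}
\begin{proof}
We lift the remaining edges one at a time. Choose an unlifted edge whose ends are closest in the graph of lifted edges, and close it to a cycle with a shortest lifted path. This cycle has no chord in the support graph: a lifted chord would shorten the path, and an unlifted chord would have closer ends.

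The submatrix on the cycle therefore has determinant $t_1+t_2$, where $t_1,t_2\in\mu$ are its two nonzero terms. Negating the new entry negates one of the terms. By~\eqref{eq:table}, exactly one of the two signs puts the determinant in $\mu\cup\{0\}$, and we choose that sign. There are $O(n^2)$ steps, and all distances can be updated in $\tO(n^2)$ time per step.

I. By Lemma~\ref{lem:crt} some lift is a $\sru$-matrix. Negating rows and columns makes it agree with the prescribed entries. Any such lift agrees with $H$, since each of our choices was forced.

II. Consider the first step that produces a nonreal entry. There $t_1/t_2$ is not real, so $t_1+t_2\ne0$ modulo $2$, and the submatrix on the cycle is nonsingular over $\GF(4)$. Its $0/1$ support matrix is singular over $\GF(2)$. If $M(D)$ were binary, it would be represented over $\GF(2)$ by the support matrix of $D$, a contradiction.
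\end{proof}

\subsection{The $3$-Connected Case}
The following lemma connects the excluded minors with the defect polynomial.

\begin{lem}\label{lem:five}
Let $D$ be a matrix over $\GF(4)$. If $M(D)$ has a $U_{2,5}$-minor or a $U_{3,5}$-minor, then every lift $H$ of $D$ has a defective subdeterminant.
\end{lem}
\begin{proof}
By transposing we may assume that the minor is $U_{2,5}$. Let $A=[I\ H]$ have $r$ rows. There are a set $S$ of $r-2$ columns and five further columns $a_1,\dots,a_5$ such that
\[
p_{uv}=\det(A_S\mid a_u\mid a_v)\notin2R\qquad\text{for all }u\ne v.
\]
Suppose that no $p_{uv}$ is defective. We compute in $R/4R$, where $\mu$ embeds as a group of units. By Lemma~\ref{lem:norm}, all $p_{uv}$ lie in $\mu$.

Put $\lambda_u=p_{1u}/p_{2u}\in\mu$ for $u=3,4,5$. For distinct $u,v\in\{3,4,5\}$, the Pl\"ucker relation gives
\[
\lambda_u-\lambda_v=\frac{p_{12}\,p_{uv}}{p_{2u}\,p_{2v}}\in\mu.
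\]
So $1-\lambda_v/\lambda_u$ has norm $1$ modulo $4$, and~\eqref{eq:table} yields $\lambda_v/\lambda_u\in\{-\omega,-\omega^2\}$. The product of $\lambda_4/\lambda_3$, $\lambda_5/\lambda_4$ and $\lambda_3/\lambda_5$ then has the form $-\omega^j$. But this product is $1$, a contradiction.
\end{proof}

To obtain the \emph{normalized lift} of $D$, scale $D$ so that its entries on a spanning forest are $1$, prescribe the lift $1$ for these entries, and apply Lemma~\ref{lem:sign}.

\begin{lem}\label{lem:3conn}
Let $D$ be a matrix over $\GF(4)$ such that $M(D)$ is $3$-connected, and let $H$ be its normalized lift.
\begin{enumerate}
\item[I] If $H$ is real, then $M(D)$ is binary, and it is ternary if and only if $H$ is totally unimodular.
\item[II] If $H$ is not real, the following are equivalent: $M(D)$ is ternary; $H$ has no defective subdeterminant; $M(D)$ has no $U_{2,5}$-minor and no $U_{3,5}$-minor.
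\end{enumerate}
\end{lem}
\begin{proof}
I. The scaled matrix $D$ has entries in $\GF(2)$. The equivalence follows from Lemmas~\ref{lem:crt} and~\ref{lem:sign}(I).

II. The first condition implies the second by Lemma~\ref{lem:sign}(I), and the second implies the third by Lemma~\ref{lem:five}. By Lemma~\ref{lem:sign}(II), $M(D)$ is not binary. So the third implies the first by~(A).
\end{proof}

\subsection{The General Case}
We use the standard decomposition along separations of order at most two~\cite{CE80}. A short proof gives the time bound we need.

\begin{lem}\label{lem:dec}
Let $D$ be a matrix of size $n$ over $\GF(3)$ or $\GF(4)$. In $\tO(n^4)$ time one can find submatrices $D_1,\dots,D_s$ of total size at most $3n$ such that each $M(D_i)$ is $3$-connected, and $M(D)$ is obtained from copies of these matroids by direct sums and $2$-sums.
\end{lem}
\begin{proof}
The components of the support graph give the direct summands, so assume that it is connected. Let $E$ be the set of labels. A partition $(E_1,E_2)$ of $E$ with $|E_1|,|E_2|\ge2$ is a $2$-separation exactly when the ranks of the two off-diagonal blocks of $D$ sum to one.

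Fix a spanning tree of the support graph. Some tree edge, between a row $p$ and a column $q$, crosses the partition. Name the sides so that $p\in E_1$ and $q\in E_2$. The block with rows in $E_1$ and columns in $E_2$ must then have rank one, and the other block must be zero.

Form a digraph on $E\setminus\{p,q\}$ as follows. For a row $p'$ and a column $q'$, add the arc $p'\to q'$ if $D_{pq}D_{p'q'}\ne D_{pq'}D_{p'q}$, and the arc $q'\to p'$ if $D_{p'q'}\ne0$. The two conditions on the blocks say that no arc leaves $E_1\setminus\{p\}$. So one strong connectivity computation per tree edge finds a $2$-separation if there is one, in $\tO(n^3)$ time altogether.

Given such a separation, $M(D)$ is the $2$-sum of the connected matroids $M(D[E_1\cup\{q\}])$ and $M(D[E_2\cup\{p\}])$, with basepoints $q$ and $p$. We recurse on both. A split preserves the sum of $(\text{size}-2)$ over the pieces, and it creates pieces of size at least three. Hence there are at most $n$ pieces, of total size at most $3n$.
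\end{proof}

Representability over a field is preserved by minors, direct sums and $2$-sums. Moreover, a $3$-connected minor with at least four elements of a direct sum or $2$-sum is isomorphic to a minor of one of the parts~\cite[Chapters~7 and~8]{O11}. So all our questions about $M(D)$ can be answered piece by piece.

\subsubsection{Algorithm}
Let $D$ be a matrix of size $n$ over $\GF(4)$. Decompose it by Lemma~\ref{lem:dec}, and compute the normalized lift $H_i$ of each piece $D_i$.
\begin{itemize}
\item If $H_i$ is real, test it for total unimodularity with Truemper's algorithm. The piece passes if it is totally unimodular.
\item If $H_i$ is not real, run the test of Lemma~\ref{lem:test} on it $n$ times independently. The piece passes if no run reports a defect.
\end{itemize}
Declare $M(D)$ ternary if all pieces pass.

\subsubsection{Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:matroid}(I)]
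By Lemma~\ref{lem:3conn}, a ternary piece always passes. If $M(D)$ is not ternary, then some piece is not, and that piece passes with probability at most $2^{-n}$. The pieces have total size at most $3n$. So the decomposition, the lifts and the tests each take $\tO(n^4)$ time in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $H_0$ be the input and $D$ its reduction modulo $2$. Apply Lemma~\ref{lem:sign}, prescribing the entries of $H_0$ on a spanning forest, and call the result $H$. By Lemmas~\ref{lem:crt} and~\ref{lem:sign}(I), $H_0$ is a $\sru$-matrix if and only if $H=H_0$ and $M(D)$ is ternary. The first condition is checked directly, and the second by the algorithm above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Consider each piece. If its lift is real, or its corank is at most two, it has no $U_{2,5}$-minor. A remaining piece of rank at most two is a line $U_{2,m}$, and we check whether $m\ge5$. For every other piece, (B) and Lemma~\ref{lem:3conn}(II) show that a $U_{2,5}$-minor exists exactly when the lift has a defective subdeterminant. We decide this by $n$ runs of Lemma~\ref{lem:test}.
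\end{proof}

\section{Ternary Input}\label{sec:ternary}
We now prove Theorem~\ref{thm:matroid}(II). We are given $D'$ over $\GF(3)$, and we try to build a matrix $D$ over $\GF(4)$ with the same support and the same matroid. By Lemma~\ref{lem:crt} and Theorem~\ref{thm:matrix}, we can test whether $M(D[F])=M(D'[F])$ for any set $F$ of labels. We call this \emph{testing $F$}.

By Lemma~\ref{lem:dec} we may assume that $M=M(D')$ is $3$-connected. A ternary matroid is binary exactly when its matrix, read over the integers with entries $0,\pm1$, is totally unimodular. This is Lemma~\ref{lem:crt} with $D$ the support matrix. We can therefore recognize binary minors of $M$ in polynomial time. If $M$ itself is binary, we accept. Otherwise we use two more known facts.
\begin{itemize}
\item[(C)] Every $3$-connected nonbinary matroid other than $U_{2,4}$ has a $3$-connected nonbinary minor with one or two fewer elements. For a whirl, take the next smaller whirl. For any other matroid, apply Seymour's Splitter Theorem~\cite{S80} to a largest whirl minor, counting $U_{2,4}$ as a whirl.
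\item[(D)] (Kahn~\cite{K88}) Two matrices over $\GF(4)$ with the same row and column labels and the same $3$-connected matroid differ only by scaling of rows and columns, and possibly by conjugation of all entries.
\end{itemize}

By (C) and exhaustive search, we find a chain of $3$-connected nonbinary minors $M=M_t,\dots,M_0\cong U_{2,4}$, in which each step removes at most two elements. Let $E_j$ be the ground set of $M_j$. Each step can be taken to contract an independent set and delete a coindependent set. The contracted elements, together with a basis of $M_0$, then form a basis of $M$. We pivot $D'$ so that this basis labels the rows. Now $M_j=M(D'[E_j])$ for every $j$.

Start with $D[E_0]=\left(\begin{smallmatrix}1&1\\1&\omega\end{smallmatrix}\right)$. For $j=0,\dots,t$, perform the following steps.
\begin{enumerate}
\item If $j\ge1$, assign the unassigned entry within $E_j$, if there is one, and test $F=E_j$.
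\item For each label $a\notin E_j$ in turn, assign the unassigned entries between $a$ and $E_j$, and test $F=E_j\cup\{a\}$.
\end{enumerate}
Each step assigns at most two entries. We try all values that have the correct support, and keep the first choice that passes the test. If no choice passes, we reject. If all steps are completed, we accept.

There are $O(n^2)$ tests. By repeating each of them we make the probability that any test errs smaller than $2^{-n}$. Assume that none does. If we accept, then $M(D)=M$, so $M$ is quaternary.

Conversely, suppose that $M$ is quaternary. We show that after each step the assigned entries extend to a matrix $D^*$ over $\GF(4)$ with $M(D^*)=M$. This holds at the start, after scaling and, if necessary, conjugating a representation. If it holds before a step, then the values from $D^*$ pass the test, so the step does not reject.

Let $D[F]$ be the matrix that the step chooses. We claim that it differs from $D^*[F]$ only by scaling. If $M(D'[F])$ is $3$-connected, this follows from (D). Conjugation is excluded, because both matrices contain $D[E_0]$, whose cross ratio $\omega$ is invariant under scaling. Otherwise $F=E_j\cup\{a\}$. Since $M_j$ is $3$-connected, $a$ is a loop, a coloop, or in a parallel or series pair~\cite[Section~8.2]{O11}. Its row or column is then determined up to a scalar by the matroid and by $D[E_j]=D^*[E_j]$. This proves the claim.

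Put $F_0=E_{j-1}$ in a step of the first kind and $F_0=E_j$ in a step of the second kind. The two matrices agree on $F_0$, whose support graph is connected. So we may take all scaling factors on $F_0$ to be $1$. Let $e\in F\setminus F_0$. Every previously assigned entry in the row or column of $e$ has its other label in $F_0$. If one of these entries is nonzero, the factor at $e$ is also $1$. If they are all zero, scaling $D^*$ at $e$ does not disturb them. Hence $D^*$ can be rescaled to agree with both the old and the new assignments. The algorithm therefore accepts, which proves Theorem~\ref{thm:matroid}(II).

\section{Counting Bases Modulo Four}\label{sec:count}
Take a representation over $\GF(4)$ with $r$ independent rows and $n$ columns, and let $A$ be any lift of it. The Cauchy--Binet formula over $R$ gives $\det(A\bar A^T)=\sum_BN(\det A_B)$. By Lemma~\ref{lem:norm}, a nonbasis contributes $0$ modulo $4$. A basis contributes $3$ if its determinant is defective, and $1$ otherwise. Hence
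\[
|\cB|\equiv\det(A\bar A^T)+2\,\Psi_A(1,\dots,1)\pmod4.
\]
The determinant is computed modulo $4$ with $O(n^4)$ ring operations by Berkowitz's division-free algorithm~\cite{Be84}.

Lemma~\ref{lem:eval} may not apply at $(1,\dots,1)$, since $Z$ can vanish there, so we interpolate. Fix a basis $B_0$, and substitute $x_k=z$ for $k\in B_0$ and $x_k=1$ otherwise. Then $Z$ becomes a monic polynomial of degree $r$ in $z$, and $\Psi_A$ has degree at most $r$. In the smallest extension of $\GF(4)$ with at least $2r+1$ elements we can find $r+1$ values of $z$ with $Z\ne0$. We evaluate $\Psi_A$ at these values and interpolate to $z=1$. This takes $O(r^2n^2)$ field operations and proves Theorem~\ref{thm:count}.

\begin{thebibliography}{99}\small
\bibitem{Be84} S.~J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.} 18 (1984).
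\bibitem{B10} A.~Bj\"orklund. Determinant sums for undirected Hamiltonicity. \emph{FOCS} 2010.
\bibitem{BHK22} A.~Bj\"orklund, T.~Husfeldt and P.~Kaski. The shortest even cycle problem is tractable. \emph{STOC} 2022.
\bibitem{BP93} R.~Burton and R.~Pemantle. Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. \emph{Ann. Probab.} 21 (1993).
\bibitem{C65} P.~Camion. Characterization of totally unimodular matrices. \emph{Proc. Amer. Math. Soc.} 16 (1965).
\bibitem{CCLMW26} B.~Chen, B.~Cui, H.~Li, X.~Miao and H.~Wang. Fast odd-permutation sums in characteristic two and shortest even directed cycles. arXiv:2609.12021.
\bibitem{COSW04} Y.-B. Choe, J.~G. Oxley, A.~D. Sokal and D.~G. Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Adv. Appl. Math.} 32 (2004).
\bibitem{CGOZ19} B.~Clark, K.~Grace, J.~Oxley and S.~H.~M. van Zwam. On the highly connected dyadic, near-regular, and sixth-root-of-unity matroids. arXiv:1903.04910.
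\bibitem{CE80} W.~H. Cunningham and J.~Edmonds. A combinatorial decomposition theory. \emph{Canad. J. Math.} 32 (1980).
\bibitem{GGK00} J.~F. Geelen, A.~M.~H. Gerards and A.~Kapoor. The excluded minors for $\GF(4)$-representable matroids. \emph{J. Combin. Theory Ser. B} 79 (2000).
\bibitem{GGW06} J.~Geelen, B.~Gerards and G.~Whittle. Towards a structure theory for matrices and matroids. \emph{Proc. ICM} 2006, Vol.~III.
\bibitem{H06} P.~Hlin\v en\'y. Branch-width, parse trees, and monadic second-order logic for matroids. \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{K88} J.~Kahn. On the uniqueness of matroid representations over $\GF(4)$. \emph{Bull. London Math. Soc.} 20 (1988).
\bibitem{KN23} C.~Knapp and S.~Noble. The complexity of the greedoid Tutte polynomial. arXiv:2309.04537.
\bibitem{L03} R.~Lyons. Determinantal probability measures. \emph{Publ. Math. IH\'ES} 98 (2003).
\bibitem{MWZ11} D.~Mayhew, G.~Whittle and S.~H.~M. van Zwam. An obstacle to a decomposition theorem for near-regular matroids. \emph{SIAM J. Discrete Math.} 25 (2011).
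\bibitem{O89} J.~G. Oxley. A characterization of certain excluded-minor classes of matroids. \emph{European J. Combin.} 10 (1989).
\bibitem{O11} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.
\bibitem{PZ10} R.~A. Pendavingh and S.~H.~M. van Zwam. Lifts of matroid representations over partial fields. \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{Sch80} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980).
\bibitem{SW96} C.~Semple and G.~Whittle. On representable matroids having neither $U_{2,5}$- nor $U_{3,5}$-minors. \emph{Contemp. Math.} 197 (1996).
\bibitem{S80} P.~D. Seymour. Decomposition of regular matroids. \emph{J. Combin. Theory Ser. B} 28 (1980).
\bibitem{T90} K.~Truemper. A decomposition theory for matroids. V. Testing of matrix total unimodularity. \emph{J. Combin. Theory Ser. B} 49 (1990).
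\bibitem{V79} L.~G. Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8 (1979).
\bibitem{W97} G.~Whittle. On matroids representable over $\GF(3)$ and other fields. \emph{Trans. Amer. Math. Soc.} 349 (1997).
\end{thebibliography}
\end{document}
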